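\documentclass[11pt]{article}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,algoruled]{algorithm2e}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\textnormal{opt}}
\newcommand{\topt}{\widetilde{\opt}}
\newcommand{\UFP}{\textnormal{\textsf{UFP}}}
\newcommand{\BagUFP}{\textnormal{\textsf{BagUFP}}}
\newcommand{\pE}{\textnormal{\textsf{p-EPTAS}}}
\newcommand{\Solve}{\textnormal{\textsf{Solve}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\hl}{\hat{\ell}}
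\newcommand{\ee}{\mathrm{e}}

\title{Unsplittable Flow on a Short Path in Single-Exponential Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Unsplittable Flow on a Path (\UFP) asks for a maximum weight set of tasks, each with a demand and a subpath, that fits into the capacities of an $m$-edge path. In \BagUFP\ the tasks come in bags, and no two selected tasks may share a bag. Doron-Arad, Grandoni and Kulik [IPEC'24] gave $(1-\eps)$-approximations whose running times, up to polynomial factors, are $2^{(m/\eps^{1/\eps})^{O(1)}}$ for \BagUFP\ and $(1/\eps)^{O(m^2)}$ for \UFP.

We give a deterministic $(1-\eps)$-approximation for \BagUFP\ in time $2^{O(m/\eps)}\cdot|I|^{O(1)}$, for all $m$ and $\eps$. We also prove nearly matching lower bounds for both problems, assuming that 3SAT on formulas of size $s$ requires time $2^{s^{1-o(1)}}$. For \BagUFP, the exponent cannot be lowered to $(m/\eps)^{1-\delta}$, under any polynomial relation between $m$ and $1/\eps$. For \UFP, the exponent $m^2$ cannot be lowered to $m^{2-\delta}$.
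\end{abstract}

\section{Introduction}

An instance $I$ of Unsplittable Flow on a Path (\UFP) consists of a path $G=(V,E)$ with $m$ edges, capacities $u:E\to\mathbb N$, and a set $T$ of $n$ tasks. Task $i$ has a subpath $P(i)$, a demand $d(i)\in\mathbb N$ and a weight $w(i)\in\mathbb N$. A set $S\subseteq T$ is a solution if $\sum_{i\in S:e\in P(i)}d(i)\le u(e)$ for all $e\in E$, and we look for a solution of maximum weight $\opt$. In \BagUFP\ the input also partitions $T$ into \emph{bags}, and a solution contains at most one task of each bag. One may think of the edges as time slots and of a bag as the alternative ways to run one job. When all subpaths are single edges, \BagUFP\ captures the maximum Generalized Assignment Problem with $m$ bins.

For unbounded $m$, \UFP\ has a polynomial-time approximation scheme \cite{GMW22}, but no efficient one unless $\textnormal{FPT}=\textnormal{W}[1]$ \cite{W17}. \BagUFP\ is APX-hard \cite{S99} and has an $O(\log n/\log\log n)$-approximation \cite{GIU15}.

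Doron-Arad, Grandoni and Kulik \cite{DGK24} took $m$ as a parameter. For both problems they designed a \pE, that is, a $(1-\eps)$-approximation with running time $f(m,\eps)\cdot|I|^{O(1)}$. For \BagUFP\ their theorem states $f=2^{(m/\eps^{1/\eps})^{O(1)}}$. Their analysis in fact gives
\begin{equation}\label{eq:old}
f(m,\eps)=2^{O\left(\frac m\eps\log m+\frac m{\eps^2}\log\frac1\eps\right)},
\end{equation}
and we know of no later improvement. For \UFP\ they obtained $f=(1/\eps)^{O(m^2)}$. They also ruled out running times of the form $f(m)\cdot(|I|/\eps)^{O(1)}$ for both problems, unless $\textnormal{FPT}=\textnormal{W}[1]$. This leaves open how fast a \pE\ can be.

\subsection{Our Results and Techniques}

We answer this question for both problems, up to subpolynomial factors in the exponent. The Exponential Time Hypothesis was recently reported to be false (see \cite{MIT26}), so our lower bounds use the weaker \emph{Satisfiability Hypothesis} (SH) of Stearns and Hunt \cite{SH90}. We take it in the following equivalent form \cite[Lemma 2.1]{MIT26}: for every $\delta>0$, 3SAT on formulas of size $s$ (variables plus clauses) cannot be solved in time $2^{O(s^{1-\delta})}$.

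\subsubsection{Algorithm and Hardness for \BagUFP}

Our main result is a single-exponential \pE\ (see Section~\ref{sec:alg}).

\begin{theorem}\label{thm:alg}
There is a deterministic algorithm that, given a \BagUFP\ instance $I$ with $m$ edges and $\eps\in(0,1)$, returns a $(1-\eps)$-approximate solution in time $2^{O(m/\eps)}\cdot|I|^{O(1)}$.
\end{theorem}

This improves on \eqref{eq:old} in each parameter separately. For a constant number of bins it gives time $2^{O(1/\eps)}|I|^{O(1)}$ for Generalized Assignment, and hence for Multiple Knapsack. For comparison, the scheme of Jansen \cite{J12} for Multiple Knapsack, with any number of bins, has exponent $O(\eps^{-1}\log^4\eps^{-1})$. The recent scheme of \cite{DSS26} for one budget and an arbitrary matroid has exponent $O(\eps^{-1}\log\eps^{-1})$.

As in \cite{DGK24}, we separate the at most $m/\eps$ \emph{heavy} tasks of a solution from the \emph{light} ones, which an LP can handle once the heavy ones are known. We first shrink the representative set of \cite{DGK24}, a notion introduced in \cite{DKS23}, to size $(m/\eps)^{O(1)}$. Enumerating its subsets still costs $\Theta(\log(m/\eps))$ bits per heavy task, while we can afford only $O(1)$. We therefore replace enumeration by a recursion in the style of divide-and-color \cite{CKL09}. This requires three ingredients.
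\begin{itemize}
\item We reserve capacity for the light tasks. Even the order of magnitude of their load is too expensive to guess on every edge. We show that it can be read off a knapsack table, except where the light tasks can be replaced by tasks of negligible demand.
\item We fix the light part of the solution outside a small \emph{core} of bags, in such a way that the heavy tasks interfere little with the fixed part.
\item We split the capacities between two halves of the heavy tasks. Discarding tasks in order to simplify a load profile is a standard idea for \UFP\ \cite{BCES06,BGKMW15}, but here even one discarded heavy task per edge is too many. Using planar separators we show that $O(m^{6/7})$ tasks suffice.
\end{itemize}

The reduction from Partition in \cite{DGK24} has $m=2$ and $1/\eps=O(n)$. Thus an exponent $o(m/\eps)$ would solve Partition on $n$ numbers in time $2^{o(n)}$, up to polynomial factors, which to our knowledge is open. That reduction does not show that $m$ and $1/\eps$ have to be multiplied. The next theorem does (see Section~\ref{sec:baglb}).

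\begin{theorem}\label{thm:baglb}
Assume \textnormal{SH}, and fix $\alpha\in[0,1]$ and $\delta>0$. No algorithm computes a $(1-\eps)$-approximation for \BagUFP\ in time $2^{(m/\eps)^{1-\delta}}|I|^{O(1)}$. This holds even if $(m/\eps)^{\alpha-\delta}\le m\le(m/\eps)^{\alpha+\delta}$, all weights are $1$, all subpaths are single edges, and all bags have two tasks.
\end{theorem}

Taking $\alpha$ close to $0$ or to $1$ excludes the exponents $m^{O(1)}+m^{1-\delta}/\eps$ and $\eps^{-O(1)}+m/\eps^{1-\delta}$. The proof stores many constraints in the digits of one capacity, as was done for multidimensional Knapsack in \cite{DKM24}. The difficulty is that one unused bag creates slack, which may spread through the whole instance. We contain it by routing the constraints through a bounded-degree network, a device familiar from PCP constructions \cite{PS94}.

\subsubsection{Hardness for \UFP}

The hardness proof of \cite{DGK24} encodes multiple-choice subset sum with $k$ lists on a path with $\Theta(k)$ edges. It therefore leaves room for a running time of $(|I|/\eps)^{O(m)}$. We encode the same problem with $O(\sqrt k)$ edges, which shows that the exponent $m^2$ in \cite{DGK24} is essentially optimal (see Section~\ref{sec:ufplb}).

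\begin{theorem}\label{thm:ufplb}
Assume \textnormal{SH}, and fix $\delta>0$. No algorithm computes a $(1-\eps)$-approximation for \UFP\ in time $2^{m^{O(1)}}\cdot(|I|/\eps)^{O(m^{2-\delta})}$.
\end{theorem}

We identify the vertices of the path with points on a cubic curve. As in the classical orchard problem \cite{BGS74}, these points span $\Omega(m^2)$ collinear triples, and each triple hosts one list. Collinearity lets a single weight threshold force $\Omega(m^2)$ equalities.

\subsection{Preliminaries}

Let $\Phi$ be the set of subpaths of $G$, so $|\Phi|\le m^2$, and let $B^i$ be the bag of task $i$. We identify a set of tasks with its characteristic vector. For $x\in\mathbb R_{\ge0}^T$ we write $w(x)=\sum_iw(i)x_i$, and similarly for other functions on $T$. The \emph{load} of $x$ is the vector $\ell(x)$ with $\ell_e(x)=\sum_{i:e\in P(i)}d(i)x_i$. Vectors are compared coordinatewise. We call $x$ \emph{bag-feasible} if $\sum_{i\in B}x_i\le1$ for every bag $B$. Logarithms are binary, and the maximum of an empty set is $0$.

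To \emph{guess} an object means to branch over its possible values. We analyze the branch in which all guesses are correct. Any branch in which a computed object violates its stated bounds is abandoned.

We use three known results. The first holds because a basic solution of the natural LP has at most $2m$ fractional entries.

\begin{lemma}[\cite{GZ10}; see also \cite{DGK24}]\label{lem:lp}
Let $T'$ be a set of tasks of weight at most $1$, and let $c\in\mathbb Q^E_{\ge0}$. In polynomial time one can find a bag-feasible $X\subseteq T'$ with $\ell(X)\le c$, such that $w(X)\ge w(x)-2m$ for every bag-feasible vector $x$ supported on $T'$ with $\ell(x)\le c$.
\end{lemma}

\begin{lemma}[\cite{NSS95}]\label{lem:hash}
Given a set $\Omega$ and $k\in\mathbb N$, in time $2^{O(k)}|\Omega|^{O(1)}$ one can list functions $\Omega\to\{1,\dots,k\}$ such that each subset of $\Omega$ of size at most $k$ is mapped injectively by one of them.
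\end{lemma}

\begin{lemma}[\cite{LT79}]\label{lem:planar}
The vertices of a $t$-vertex planar graph with non-negative vertex costs can be partitioned into $V_0,V_1,V_2$ so that $|V_0|\le\sqrt{8t}$, no edge joins $V_1$ to $V_2$, and each of $V_1,V_2$ has at most $2/3$ of the total cost.
\end{lemma}

\section{A Single-Exponential \pE\ for \BagUFP}\label{sec:alg}

This section proves Theorem~\ref{thm:alg}. It is enough to achieve the ratio $1-O(\eps)$. We assume that $1/\eps\ge5$ is an integer, and set
$$K=m/\eps.$$
We may assume that each task is a solution on its own and that $\opt>0$. We may also assume that demands are positive, since replacing $d(i)$ by $(n+1)d(i)+1$ and $u(e)$ by $(n+1)u(e)+n$ preserves the set of solutions.

We guess the power of two $\topt\in[\opt,2\opt)$ and replace each $w(i)$ by $\frac1n\lfloor nKw(i)/\topt\rfloor$. The rounding costs any solution at most $1$. From now on $w$ and $\opt$ refer to the new weights. Thus $w(i)\le\opt\le K$ for all $i$, and it suffices to find a solution of weight $\opt-O(m)$. A task is \emph{heavy} if its weight exceeds $1$, and \emph{light} otherwise. A solution has at most $K$ heavy tasks.

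\begin{lemma}\label{lem:main}
In time $2^{O(K)}|I|^{O(1)}$ one can compute a list $\cF$ of solutions with the following property. For some $F\in\cF$ there is a vector $z\ge0$, supported on light tasks, such that $F+z$ is bag-feasible, $\ell(F+z)\le u$, and $w(F+z)\ge\opt-O(m)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
For each $F\in\cF$, apply Lemma~\ref{lem:lp} with $c=u-\ell(F)$ to the light tasks in the bags not used by $F$, and add the result to $F$. This always gives a solution, and by Lemma~\ref{lem:main} one of these solutions has weight $\opt-O(m)$. Over all guesses of $\topt$, we return the solution of largest original weight.
\end{proof}

We prove Lemma~\ref{lem:main} in the rest of this section. Sections~\ref{sec:rep} and~\ref{sec:light} simplify the instance. Section~\ref{sec:rec} gives the recursive algorithm, which relies on three lists constructed in Section~\ref{sec:lists}.

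\subsection{A Representative Set of Polynomial Size}\label{sec:rep}

The construction below follows \cite{DGK24}. An averaging argument lets us keep far fewer tasks.

\begin{lemma}\label{lem:rep}
In time $(K|I|)^{O(1)}$ one can compute a set $R$ of at most $K^6$ heavy tasks such that some solution $S$ with $w(S)\ge\opt-2$ has all its heavy tasks in $R$.
\end{lemma}

\begin{proof}
Partition the heavy tasks into at most $m^2K^2\le K^4$ classes according to $(P(i),\lfloor Kw(i)\rfloor)$. In each class, every bag that meets the class nominates one of its tasks of minimum demand in the class. Add to $R$ the $K^2$ nominees of smallest demand, or all of them if there are fewer.

Start from an optimal solution, and let $i\notin R$ be a heavy task of the current solution. If the nominee of $B^i$ in the class of $i$ belongs to $R$, replace $i$ by it. Otherwise $R$ contains $K^2$ tasks of this class, from distinct bags, with demand at most $d(i)$. The current solution has weight at most $K$, so for one of these tasks $j$ it has weight at most $1/K$ in $B^j$. Remove its task in $B^j$, if any, and replace $i$ by $j$. In both cases we still have a solution, we lose at most $2/K$, and there is one heavy task fewer outside $R$. At most $K$ such steps are needed.
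\end{proof}

Fix such a solution $S$. Let $H\subseteq R$ be its heavy tasks and $L^*$ its light tasks.

\subsection{Handling the Light Tasks}\label{sec:light}

We first divide the capacity between the heavy and the light tasks.

\begin{lemma}\label{lem:reserve}
With $2^{O(K)}$ guesses and polynomial time per guess, one can compute a vector $r$ with $0\le r\le u-\ell(H)$ for which the following holds. There is a set $L$ of light tasks such that $H\cup L$ is bag-feasible, $\ell(L)\le(1+3\eps)r$, and $w(H\cup L)\ge w(S)-m$.
\end{lemma}

\begin{proof}
Let $v=\ell(L^*)$. Let $\lambda_e$ be the largest power of two not exceeding $v_e$, with $\lambda_e=0$ if $v_e=0$. For each $e$ with $\lambda_e>0$, let $J_e$ be the maximal subpath that contains $e$ and whose edges $f$ all satisfy $\lambda_f\ge\lambda_e$. These subpaths form a laminar family $\cJ$ with at most $m$ members. For $J\in\cJ$ let $\lambda_J=\min_{e\in J}\lambda_e$, and let $m_J$ be the number of edges attaining this minimum. An edge $e$ is counted only for $J=J_e$, and the members that contain $e$ have distinct values $\lambda_J\le\lambda_e$. Hence
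\begin{equation}\label{eq:laminar}
\sum_{J\in\cJ}m_J\le m\qquad\text{and}\qquad\sum_{J\in\cJ:\,e\in J}\lambda_J\le2v_e\quad\text{for all }e\in E.
\end{equation}
Assign each $i\in L^*$ to $J_e$, where $e$ minimizes $\lambda_e$ over $P(i)$, and let $L_J$ be the set of tasks assigned to $J$. Each task of $L_J$ lies inside $J$ and uses one of its $m_J$ minimizing edges, so $d(L_J)\le2m_J\lambda_J$.

We guess $\cJ$ and the numbers $m_J$. There are $2^{O(m)}$ options, since $\cJ$ is described by inserting at most $m$ pairs of parentheses into the sequence of edges. The values $\lambda_J$ are still unknown.

\smallskip\noindent\textbf{Tasks of negligible demand.}
For $X\subseteq T$ let $g(X)=\sum_B\max\{w(i):i\in X\cap B\}$, where the sum ranges over the bags. This function is monotone and submodular, and $g(X)\le\opt\le K$ whenever $\ell(X)\le u$.

Start with $U=\emptyset$ and process the members $J$ of $\cJ$ in a fixed order. For an integer $\gamma\ge0$, let $\mu_J(\gamma)$ be the minimum of $d(X)$ over the sets $X$ of light tasks lying inside $J$ with $g(U\cup X)-g(U)\ge\gamma$. It is $\infty$ if no such set exists. This is a multiple-choice knapsack problem whose profits are multiples of $1/n$ in $[0,1]$, so dynamic programming solves it in polynomial time. Guess the largest $\gamma_J$ with $\mu_J(\gamma_J)\le\eps\lambda_J$, and add a set $X_J$ attaining $\mu_J(\gamma_J)$ to $U$.

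By \eqref{eq:laminar}, the final set $U$ has $\ell(U)\le2\eps v\le u$. Thus $\sum_J\gamma_J\le g(U)\le K$, and there are at most $2^{K+m}$ options for $(\gamma_J)_{J\in\cJ}$.

\smallskip\noindent\textbf{Locating the scales.}
Call $J$ \emph{located} if $\mu_J(\gamma_J+1)\le3m_J\lambda_J$, and guess which members are located. For a located $J$ we have
$$\frac{\mu_J(\gamma_J+1)}{3m_J}\le\lambda_J<\frac{\mu_J(\gamma_J+1)}{\eps}.$$
This leaves at most $1+\log(3m_J/\eps)\le2^{O(m_J+1/\eps)}$ options for the power of two $\lambda_J$. We guess $\lambda_J$ for all located $J$, with $2^{O(K)}$ options in total.

If $J$ is not located, then $d(X_J\cup L_J)\le3m_J\lambda_J<\mu_J(\gamma_J+1)$. So when $J$ is processed, adding $X_J\cup L_J$ to $U$ would increase $g$ by less than $\gamma_J+1$, while $X_J$ alone increases it by at least $\gamma_J$. By submodularity, adding $L_J$ to any superset of the final $U$ increases $g$ by less than $1$. Let $L'$ be the union of the sets $L_J$ over the located $J$. It follows that
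$$g(H\cup L'\cup U)\ge g(S\cup U)-m\ge w(S)-m.$$
Let $L$ contain a task of maximum weight in $(L'\cup U)\cap B$ for every bag $B$ that meets $L'\cup U$ and avoids $H$. Heavy tasks outweigh light ones, so $w(H\cup L)=g(H\cup L'\cup U)\ge w(S)-m$.

\smallskip\noindent\textbf{The vector $r$.}
Let $\sigma_e=\max\{\lambda_J:J\text{ is located},\ e\in J\}\le v_e$. These values are now known. A task of $L'$ that uses $e$ also uses an edge $f$ with $\lambda_f\le\sigma_e$. It therefore uses the nearest such edge to the left of $e$ or the nearest to the right of $e$, where $f=e$ is allowed. Each of these two edges has $v_f\le2\sigma_e$, so $\ell_e(L')\le4\sigma_e$.

For every $e$ we guess the largest multiple $v'_e$ of $\eps\sigma_e$ not exceeding $\ell_e(L')$. There are at most $(4/\eps+1)^m=2^{O(K)}$ options. Set
$$r_e=\max\left\{v'_e,\ \sigma_e,\ \frac{\ell_e(U)}{2\eps}\right\}.$$
Then $r\le v\le u-\ell(H)$ and $\ell(L)\le v'+\eps\sigma+\ell(U)\le(1+3\eps)r$.
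\end{proof}

Heavy and light tasks now compete only for bags. The next lemma confines this competition to few bags. For a set $\cC$ of bags, let $L_\cC$ denote the tasks of $L$ in these bags.

\begin{lemma}\label{lem:core}
With $2^{O(K)}$ guesses and time $(K|I|)^{O(1)}$ per guess, one can compute a set $\cC$ of at most $4K/\eps^2$ bags, called the \emph{core}, a vector $b\ge0$, and a bag-feasible vector $x$ supported on light tasks outside the core, with the following properties. Here $\pi(B)=\sum_{i\in B}w(i)x_i$.
\begin{enumerate}
\item $\ell(x)\le b$ and $0\le\ell(L_\cC)\le(1+4\eps)r-b$.
\item $w(x)\ge w(L\setminus L_\cC)$.
\item $\sum_{i\in H}\pi(B^i)\le2m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with $\cC=\emptyset$ and proceed in rounds. In each round, guess the vector $b$ obtained by rounding each $\ell_e(L\setminus L_\cC)$ up to a multiple of $\eps r_e$ (so $b_e=0$ if $r_e=0$). By linear programming, compute a maximum weight bag-feasible vector $x$ on the light tasks outside the core, subject to $\ell(x)\le b$. The first two properties hold in every round. Let $\cN=\{B:\pi(B)>\eps\}$. If at most $m$ bags of $\cN$ meet $H$, stop. Otherwise add $\cN$ to $\cC$ and start another round. We implement this test by guessing the number of rounds.

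Since $\pi\le1$, in the last round $\sum_{i\in H}\pi(B^i)\le m+\eps|H|\le2m$. Every other round moves more than $m$ new bags that meet $H$ into the core, so there are at most $K/m=1/\eps$ rounds. In each round $b\le2r\le2u$, so Lemma~\ref{lem:lp} applied to $x/2$ gives $w(x)/2-2m\le\opt\le K$. Hence $w(x)\le4K$ and $|\cN|\le4K/\eps$, which gives the bound on $|\cC|$.

Finally, fix an edge $e$ with $r_e>0$. Over the rounds, $b_e/(\eps r_e)$ is a \emph{non-increasing} sequence of at most $1/\eps$ integers in $[0,1/\eps+3]$. There are $2^{O(1/\eps)}$ such sequences, and so $2^{O(K)}$ guesses over all edges.
\end{proof}

\subsection{The Recursive Algorithm}\label{sec:rec}

\noindent\textbf{The residual instance.}
For $\varphi\in\Phi$ let $r(\varphi)=\min_{e\in\varphi}r_e$. The \emph{residual tasks} are the tasks of $R$ and the light tasks $i$ in core bags with $r(P(i))>0$. They include $H\cup L_\cC$. Let $Q=5K^4$. The \emph{profit} $p(i)\ge0$ of a residual task is $w(i)-\pi(B^i)$ rounded down to a multiple of $1/Q$. For a light residual task, let $\hat d(i)$ be $d(i)$ rounded up to a multiple of $r(P(i))/Q$. We write $\hl$ for the load with respect to $\hat d$.

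Set $c^*=(1+5\eps)r-b$. Since $|L_\cC|\le|\cC|\le4K^3$ and $\pi$ vanishes on the core, Lemma~\ref{lem:core} gives
\begin{equation}\label{eq:residual}
\hl(L_\cC)\le c^*\le2r\qquad\text{and}\qquad p(H\cup L_\cC)+w(x)\ge w(H\cup L)-2m-1.
\end{equation}

Using Lemma~\ref{lem:hash}, we guess a coloring of the bags with $K$ colors that is injective on the bags meeting $H$. We split each color class into \emph{groups} that contain at most $4/\eps^2$ core bags each. A class with $t$ core bags needs at most $1+t\eps^2/4$ groups. After adding empty groups we therefore have a set $\Gamma^*$ of exactly $N=2K$ groups.

\begin{definition}
Let $\Gamma\subseteq\Gamma^*$. A \emph{$\Gamma$-packing} is a pair $(Y,Z)$ of a set $Y$ of heavy residual tasks and a set $Z$ of light residual tasks, all from the groups in $\Gamma$, such that $Y\cup Z$ is bag-feasible and $Y$ has at most one task in each group. Its profit is $p(Y)+p(Z)$. In a \emph{fractional} $\Gamma$-packing, $Z$ is replaced by a non-negative vector.
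\end{definition}

Note that $(H,L_\cC)$ is a $\Gamma^*$-packing. Let $\Lambda=\log(2m)$. The recursion uses the three lists below, each computable in time $2^{O(K)}|I|^{O(1)}$. The lemmas remain valid if some residual tasks are deleted. The first list lets us guess a small number of heavy tasks.

\begin{lemma}\label{lem:few}
For each $\Gamma\subseteq\Gamma^*$ there is a list $\cY(\Gamma)$ of $2^{O(K)}$ subsets of $R$ with the following property. Let $(Y,Z)$ be a $\Gamma$-packing with $\hl(Z)\le2r$, and let $Y_0\subseteq Y$ with $|Y_0|\le N/\Lambda$. Then there is a $\Gamma$-packing $((Y\setminus Y_0)\mathbin{\dot\cup}Y',Z')$ of the same profit such that $Y'\in\cY(\Gamma)$, $\ell(Y')\le\ell(Y_0)$ and $\hl(Z')=\hl(Z)$.
\end{lemma}

The second list approximates the load of the light tasks.

\begin{lemma}\label{lem:net}
Let $1\le k\le N$ and $\rho=k/N$. There is a list $\cV_k$ of $2^{O(K\rho^{1/7})}$ non-negative vectors with the following property. If $|\Gamma|=k$ and $(Y,Z)$ is a $\Gamma$-packing with $\hl(Z)\le2r$, then $\hl(Z)\le c\le\hl(Z)+\eps\rho^2r$ for some $c\in\cV_k$.
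\end{lemma}

The third list splits the capacity of the heavy tasks, with no violation at all. We call a partition $(\Gamma_1,\Gamma_2)$ of $\Gamma$ \emph{balanced} if $|\Gamma_1|,|\Gamma_2|\le\frac23|\Gamma|$.

\begin{lemma}\label{lem:split}
Let $N/\Lambda<k\le N$, $\rho=k/N$ and $a\in\mathbb Q^E_{\ge0}$. There is a list $\cA_k(a)$ of $2^{O(K\rho^{1/7})}$ pairs $(a_1,a_2)$ of non-negative vectors with $a_1+a_2=a$ that has the following property. Let $|\Gamma|=k$, and let $(Y,Z)$ be a $\Gamma$-packing with $\ell(Y)\le a$. Then there are a set $X\subseteq Y$ of $O(m^{6/7})$ tasks, a balanced partition $(\Gamma_1,\Gamma_2)$ of $\Gamma$, and $(a_1,a_2)\in\cA_k(a)$ such that, for $j=1,2$, the set $Y_j$ of tasks of $Y\setminus X$ in $\Gamma_j$ satisfies $\ell(Y_j)\le a_j$.
\end{lemma}

The recursion is shown in Algorithm~\ref{alg:solve}. We write $\rho=|\Gamma|/N$ and $\rho_j=|\Gamma_j|/N$.

\begin{algorithm}[h]
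\caption{$\Solve(\Gamma,a,c)$}\label{alg:solve}
\SetKwInOut{Input}{input}
\SetKwInOut{Output}{output}
\Input{Groups $\Gamma$, capacities $a\ge0$ for the heavy tasks and $c\ge0$ for the light tasks.}
\Output{A fractional $\Gamma$-packing.}
Record the empty packing\;
\eIf{$|\Gamma|\le N/\Lambda$}{
 \ForAll{$F\in\cY(\Gamma)$ \textnormal{such that $(F,\emptyset)$ is a $\Gamma$-packing and} $\ell(F)\le a$}{
  By linear programming, find a most profitable fractional $\Gamma$-packing $(F,y)$ with $\hl(y)\le c$, and record it\;
 }
}{
 \ForAll{\textnormal{balanced partitions $(\Gamma_1,\Gamma_2)$ of $\Gamma$ and} $(a_1,a_2)\in\cA_{|\Gamma|}(a)$}{
  \ForAll{$c_1\in\cV_{|\Gamma_1|}$, $c_2\in\cV_{|\Gamma_2|}$ \textnormal{with} $c_1+c_2\le c+\eps(\rho_1^2+\rho_2^2)r$}{
   Record the sum of $\Solve(\Gamma_1,a_1,c_1)$ and $\Solve(\Gamma_2,a_2,c_2)$\;
  }
 }
}
Return a recorded packing of maximum profit\;
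\end{algorithm}

We analyze its feasibility, its running time and its profit, in this order.

\begin{lemma}\label{lem:feas}
$\Solve(\Gamma,a,c)$ returns a fractional $\Gamma$-packing $(F,y)$ with $\ell(F)\le a$ and $\hl(y)\le c+2\eps\rho^2r$.
\end{lemma}

\begin{proof}
We use induction on $|\Gamma|$. The case $|\Gamma|\le N/\Lambda$ is immediate. Otherwise the two recursive calls use disjoint groups, and $\ell(F)\le a_1+a_2=a$. A balanced partition has $\rho_1^2+\rho_2^2\le\frac23\rho^2$, so
\[\hl(y)\le c_1+c_2+2\eps(\rho_1^2+\rho_2^2)r\le c+3\eps(\rho_1^2+\rho_2^2)r\le c+2\eps\rho^2r.\qedhere\]
\end{proof}

\begin{lemma}\label{lem:time}
$\Solve$ runs in time $2^{O(K)}|I|^{O(1)}$.
\end{lemma}

\begin{proof}
There are at most $2^{|\Gamma|}=2^{2K\rho}$ partitions of $\Gamma$. By Lemmas~\ref{lem:net} and~\ref{lem:split}, a call therefore makes $2^{O(K\rho^{1/7})}$ direct recursive calls. At depth $h$ we have $\rho\le(2/3)^h$, and $\sum_h(2/3)^{h/7}=O(1)$. So there are $2^{O(K)}$ calls in total. Each takes time $2^{O(K)}|I|^{O(1)}$ apart from its recursive calls.
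\end{proof}

\begin{lemma}\label{lem:profit}
Let $(Y,Z)$ be a $\Gamma^*$-packing with $\ell(Y)\le a$, $\hl(Z)\le c^*$, and $p(i)\le\Lambda$ for all $i\in Y$. Then the output of $\Solve(\Gamma^*,a,c^*)$ has profit at least $p(Y\cup Z)-O(m)$.
\end{lemma}

\begin{proof}
We select a binary tree of calls. Each selected call carries a part of $(Y,Z)$ that respects the capacities of the call, and the root carries $(Y,Z)$. The light load of every part is at most $c^*\le2r$.

At a selected call with $|\Gamma|>N/\Lambda$, apply Lemma~\ref{lem:split} to its packing. Discard $X$ and divide the remaining tasks according to $(\Gamma_1,\Gamma_2)$. Let $c_1,c_2$ be the vectors given by Lemma~\ref{lem:net} for the two parts. They satisfy $c_1+c_2\le c+\eps(\rho_1^2+\rho_2^2)r$, so the algorithm makes the two corresponding calls, and we select them.

At a leaf, Lemma~\ref{lem:few}, with $Y_0$ consisting of all heavy tasks of the leaf, shows that the output is at least as profitable as the packing carried there. Hence we lose only the profit of the discarded tasks. Every selected call other than the root has more than $N/(3\Lambda)$ groups, so the tree has at most $3\Lambda$ inner nodes. The loss is thus at most $3\Lambda\cdot O(m^{6/7})\cdot\Lambda=O(m)$.
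\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Build the residual instance. The set $Y_0=\{i\in H:p(i)>\Lambda\}$ has at most $K/\Lambda$ tasks. Apply Lemma~\ref{lem:few} to $(H,L_\cC)$ and $Y_0$, obtaining $Y'$ and $Z'$, and guess $Y'\in\cY(\Gamma^*)$. Delete all residual tasks in the bags of $Y'$ and all heavy tasks in its groups. The packing $(H\setminus Y_0,Z')$ survives, and it satisfies the conditions of Lemma~\ref{lem:profit} for $a=u-r-\ell(Y')$.

Run $\Solve(\Gamma^*,a,c^*)$ and add $Y'$ to the output. By Lemmas~\ref{lem:feas} and~\ref{lem:profit}, we get a fractional $\Gamma^*$-packing $(F,y)$ with
$$\ell(F)\le u-r,\qquad\ell(y)\le\hl(y)\le c^*+2\eps r,\qquad p(F+y)\ge p(H\cup L_\cC)-O(m).$$
The list $\cF$ consists of the sets $F$, over all branches, that are solutions. There are $2^{O(K)}|I|^{O(1)}$ branches, so Lemma~\ref{lem:time} gives the running time.

In the correct branch, obtain $x'$ from $x$ by setting to zero the entries in the bags of $F$. Then $F+y+x'$ is bag-feasible and $\ell(y+x')\le(1+7\eps)r$. By the definition of $p$, by \eqref{eq:residual}, and by Lemmas~\ref{lem:rep} and~\ref{lem:reserve},
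$$w(F+y+x')\ge p(F+y)+w(x)\ge w(H\cup L)-O(m)\ge\opt-O(m).$$
Since $\eps\cdot\opt\le m$, the vector $z=(y+x')/(1+7\eps)$ has the required properties.
\end{proof}

\subsection{Construction of the Lists}\label{sec:lists}

\begin{proof}[Proof of Lemma~\ref{lem:few}]
If $m\ge K^{1/5}$, we list all subsets of $R$ of size at most $N/\Lambda$. There are at most $(K^6+1)^{N/\Lambda}=2^{O(K)}$ of them, and we can take $Y'=Y_0$ and $Z'=Z$.

Now let $m<K^{1/5}$. The \emph{signature} of a packing consists of its profit and, for each $\psi\in\Phi$, the total rounded demand of its light tasks with subpath $\psi$. The profit is a multiple of $1/Q$ and is at most $NK+|\cC|$. The entry for $\psi$ is a multiple of $r(\psi)/Q$, and we only consider signatures in which it is at most $2r(\psi)$. There are $K^{O(m^2)}$ such signatures, and they include those of all parts of $(Y,Z)$.

For $\varphi\in\Phi$, let $\Gamma_\varphi$ be the set of groups in which $Y_0$ has a task with subpath $\varphi$. These sets are disjoint, and we guess them among at most $2^N(m^2)^{N/\Lambda}=2^{O(K)}$ options. For each $\varphi$ we also guess the signature of the restriction of $(Y,Z)$ to $\Gamma_\varphi$, among $K^{O(m^4)}=2^{O(K)}$ options in total. Since $Y$ has at most one task per group, the heavy tasks of this restriction are exactly the tasks of $Y_0$ with subpath $\varphi$.

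Among the $\Gamma_\varphi$-packings that have this signature and whose heavy tasks all have subpath $\varphi$, we find one that minimizes the demand of the heavy tasks. This takes time $K^{O(m^2)}|I|^{O(1)}$ by dynamic programming over the bags, ordered by group. A state consists of the signature so far and a bit telling whether the current group already has a heavy task.

Replacing each restriction by the packing found preserves the profit and the rounded light load, and does not increase the heavy load. We list the union $Y'$ of the heavy parts found.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:net}]
We have $|Z|\le4k/\eps^2=8\rho m/\eps^3$. So the endpoints of the tasks of $Z$ cut the path into at most $\theta m$ pieces, where $\theta=\min\{1,18\rho/\eps^3\}\ge\rho$. On each piece $\varphi$, the load $\hl(Z)$ is constant and hence at most $2r(\varphi)$. Rounding it up to a multiple of $\eps\rho^2r(\varphi)$ gives a suitable $c$.

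We list all vectors of this form. There are at most $\sum_{j\le\theta m}\binom mj\le(\ee/\theta)^{\theta m}$ choices of the pieces, and at most $4/(\eps\rho^2)$ values for each piece. Since $\theta\le\theta^{1/6}\le2\rho^{1/6}\eps^{-1/2}$,
\[\log|\cV_k|\le\theta m\log\frac{4\ee}{\eps\rho^3}=O\left(m\cdot\eps^{-1/2}\log\frac2\eps\cdot\rho^{1/6}\log\frac2\rho\right)=O(K\rho^{1/7}).\qedhere\]
\end{proof}

For Lemma~\ref{lem:split} we need a separator theorem for tasks. For $X\subseteq T$ let $D_X(e)=\max\{d(i):i\in X,\ e\in P(i)\}$. Discarding $X$ frees at least $D_X(e)$ units of capacity on $e$. We say that $e$ is \emph{$X$-critical} for a task $i$ if $e\in P(i)$ and $d(i)>D_X(e)$.

\begin{lemma}\label{lem:sep}
Every set $Y$ of tasks has a subset $X$ of size $O(m^{6/7})$ with the following property. The tasks of $Y$ that have an $X$-critical edge can be partitioned into sets $M_1,M_2$ of size at most $\frac23|Y|$, so that no edge is $X$-critical both for a task of $M_1$ and for a task of $M_2$.
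\end{lemma}

\begin{proof}
Let $s=\lceil m^{1/7}\rceil$. Start with $X_0=\emptyset$ and scan $Y$ by non-increasing demand. Add a task to $X_0$ if it uses at least $s$ edges that no task already in $X_0$ uses. Then $|X_0|\le m/s$. Write $D_0=D_{X_0}$, and let $C(i)$ be the set of $X_0$-critical edges of $i\in Y$. If $i\in X_0$, this set is empty. Otherwise its edges were unused when $i$ was scanned, so $|C(i)|<s$.

Suppose $C(i)\neq\emptyset$, and let $f\in C(i)$ maximize $D_0$. Then
\begin{equation}\label{eq:window}
C(i)=\{e\in P(i):D_0(e)\le D_0(f)\}.
\end{equation}
So $C(i)$ consists of fewer than $s$ consecutive elements of $\{e\in E:D_0(e)\le D_0(f)\}$, one of which is $f$. Hence there are at most $ms^2$ distinct non-empty sets $C(i)$. Give these sets $C$ distinct heights $h_C$ with $0<h_C-\max_{e\in C}D_0(e)<1$.

Number the edges of the path $1,\dots,m$ from left to right. We draw a graph with a vertex at the point $(e,h_C)$ for each such $C$ and each $e\in C$. It has at most $ms^3$ vertices. Those with a common $C$ form a \emph{row}, and those with a common $e$ form a \emph{column}. Consecutive vertices of a row or of a column are joined by a straight segment.

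This drawing has no crossings. Indeed, suppose that the row of $C=C(i)$ meets the column of $e$. Then $e\in P(i)$. The whole column lies above height $D_0(e)$, so $D_0(e)<h_C$. As $D_0$ is integral, \eqref{eq:window} gives $e\in C$, and the meeting point is a vertex.

For each $i\in Y$ with $C(i)\ne\emptyset$, put one unit of cost on a vertex of the row of $C(i)$. Let $V_0,V_1,V_2$ be given by Lemma~\ref{lem:planar}. Starting from $X=X_0$, for each $(e,h_C)\in V_0$ and each $f\in C$, add to $X$ a task of maximum demand among the tasks of $Y$ that use $f$. Then
$$|X|\le m/s+s\sqrt{8ms^3}=O(m^{6/7}),$$
and none of these edges $f$ is $X$-critical for a task of $Y$.

Now let $e$ be $X$-critical for $i\in Y$. Then $e\in C(i)$, and both the row of $C(i)$ and the column of $e$ avoid $V_0$. They are connected and share a vertex, so they lie in the same set $V_j$. We put $i$ into $M_j$. The index $j$ is determined by the row of $C(i)$, so it is well defined. It is also determined by the column of $e$, so $e$ is $X$-critical for no task of $M_{3-j}$. Finally, $|M_j|$ is at most the cost of $V_j$.
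\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:split}]
Take $X,M_1,M_2$ from Lemma~\ref{lem:sep}, and write $D=D_X$. Recall that $Y$ has at most one task per group, so $|Y|\le k$. Put the groups that meet $M_j$ into $\Gamma_j$. Distribute the other groups so that the partition is balanced, which is possible because $2\lfloor2k/3\rfloor\ge k$ for $k\ge2$. Tasks of $X$ have no $X$-critical edge, so $M_j\subseteq Y_j$.

Let $E_1$ be the set of edges that are $X$-critical for some task of $M_1$, and let $E_2=E\setminus E_1$. If $e\in E_j$, then every task of $Y_{3-j}$ that uses $e$ has demand at most $D(e)$. Define
$$\nu_j(e)=\Bigg\lceil\frac1{D(e)}\sum_{i\in Y_j:\ e\in P(i),\ d(i)\le D(e)}d(i)\Bigg\rceil\in\{0,\dots,k\},$$
with $\nu_j(e)=0$ if $D(e)=0$. For $e\in E_j$ set
$$a_{3-j}(e)=\nu_{3-j}(e)\cdot D(e)\qquad\text{and}\qquad a_j(e)=a(e)-a_{3-j}(e).$$
Then $\ell_e(Y_{3-j})\le a_{3-j}(e)\le\ell_e(Y_{3-j})+D(e)$. Since $a(e)\ge\ell_e(Y_1)+\ell_e(Y_2)+D(e)$, we also get $\ell_e(Y_j)\le a_j(e)$.

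The pair $(a_1,a_2)$ is determined by $a$, $X$, $E_1$, $\nu_1$ and $\nu_2$, so it remains to enumerate the last four.
\begin{itemize}
\item There are $K^{O(m^{6/7})}$ options for $X\subseteq R$. Its endpoints cut the path into $O(m^{6/7})$ pieces on which $D$ is constant. There are $K^{O(m^{6/7})}$ options for the values of $\nu_1,\nu_2$ on the first edges of the pieces.
\item Inside a piece, the change of $\nu_j$ at a vertex is at most the number of tasks of $Y_j$ with an endpoint there, in absolute value. So the rest of $\nu_j$ is described by a multiset of at most $2k$ signed inner vertices.
\item Membership in $E_1$ changes only at endpoints of tasks of $Y$. So $E_1$ is described by one bit and at most $2k$ inner vertices.
\end{itemize}
The number of multisets of size at most $2k$ over $2m$ elements is $\binom{2m+2k}{2k}\le(2\ee/\rho)^{2k}$. Altogether,
$$\log|\cA_k(a)|=O\left(m^{6/7}\log K+K\rho\log(2/\rho)\right)=O(K\rho^{1/7}),$$
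where we used $m\le K$ and $\rho>1/\Lambda\ge1/\log(2K)$.
\end{proof}

\section{A Lower Bound for \BagUFP}\label{sec:baglb}

This section proves Theorem~\ref{thm:baglb}. We start from the following form of the PCP theorem.

\begin{lemma}\label{lem:pcp}
There are constants $\gamma,\Delta>0$ and a polynomial-time algorithm that maps a \textnormal{3SAT} formula of size $s$ to a system of $N$ linear equations in $0/1$ variables, where $s\le N\le s\log^{O(1)}s$. All coefficients are integers in $[-\Delta,\Delta]$, each equation has between $1$ and $\Delta$ variables, and each variable occurs in between $1$ and $\Delta$ equations. If the formula is satisfiable, so is the system. Otherwise every assignment violates at least $\gamma N$ equations.
\end{lemma}

\begin{proof}
Dinur \cite{Din07} reduces 3SAT to 3SAT with perfect completeness, a constant gap, and size $s\log^{O(1)}s$. The linear-size reduction of \cite{PY91} preserves these properties and bounds the number of occurrences of each variable. Replace each clause $l_1\vee l_2\vee l_3$ by the equation $l_1+l_2+l_3=1+z+z'$, where $z,z'$ are new variables and a literal $\neg x$ stands for $1-x$. Taking disjoint copies ensures $N\ge s$.
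\end{proof}

\begin{lemma}\label{lem:bagred}
There is a constant $\gamma'>0$ for which the following holds. Given a system as in Lemma~\ref{lem:pcp} and a power of two $a\in[2,N]$, one can build in polynomial time a \BagUFP\ instance with $m=\Theta(a\log a)$ edges and $n_B=\Theta(N\log a)$ bags. All weights are $1$, all subpaths are single edges, and all bags have two tasks. If the system is satisfiable then $\opt=n_B$, and otherwise $\opt\le n_B-\gamma'a$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:baglb}]
Choose $a$ within a factor $2$ of $N^\alpha$, and let $1/\eps=\lceil2n_B/(\gamma'a)\rceil$. A $(1-\eps)$-approximation distinguishes the two cases of Lemma~\ref{lem:bagred}. We have $m/\eps=\Theta(N\log^2a)=s^{1+o(1)}$ and $m=s^{\alpha+o(1)}$. For large $s$ the instance therefore meets the restrictions of the theorem, and the assumed algorithm would contradict SH.
\end{proof}

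\begin{proof}[Proof of Lemma~\ref{lem:bagred}]
\textbf{The network.}
The Bene\v s network has $2\log a+1$ levels of $a$ \emph{nodes} each, and maximum degree $4$. We call its edges \emph{links}. Any matching between the first and the last level can be realized, in polynomial time, by node-disjoint routes with one node per level \cite[Section 3.2]{L92}.

Spread the variables evenly over the first level and the equations evenly over the last level. Each occurrence of a variable in an equation asks for a route between their nodes. A node takes part in $O(N/a)$ such requests, so by K\H onig's theorem the requests split into $O(N/a)$ matchings. We route each matching. Then every node lies on $O(N/a)$ routes.

For each route and each of its links we introduce a $0/1$ variable, called a \emph{copy}. There are $\Theta(N\log a)$ copies. Each node imposes equations on the copies of its links:
\begin{itemize}
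\item On the first level, the first copies of all routes of the same variable are equal.
\item At an inner node, the two copies that belong to the same route are equal.
\item On the last level, the original equations hold for the last copies of their routes.
\end{itemize}
In each of these equations the two sides differ by $O(1)$. Multiplying them by distinct powers of a large constant and summing, we obtain for each node $A$ a single equation $\sum_x\alpha_{A,x}\xi_x=\beta_A$ with the same $0/1$ solutions. Here $\xi_x$ is the value of copy $x$.

If the original system is satisfiable, so are the node equations. Conversely, suppose an assignment to the copies violates $t$ node equations. Give each original variable the value of the first copy of one of its routes. An original equation holds if all its routes avoid the $t$ violated nodes, so only $O(tN/a)$ of them fail. If the system is unsatisfiable, it follows that $t=\Omega(a)$.

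\smallskip\noindent\textbf{The instance.}
The path has two edges $A^+,A^-$ for each node $A$, in any order. Put $\alpha_{A^\pm,x}=\pm\alpha_{A,x}$ and $\beta_{A^\pm}=\pm\beta_A$. Let $W=1+\max_e(|\beta_e|+\sum_x|\alpha_{e,x}|)$ and $M=4W$. Color the links with $1,\dots,7$ so that links sharing a node get different colors. Identify the copies with $1,2,\dots$ in order of non-decreasing color.

Let $x$ be a copy on the link $AA'$. Denote the edges $A^+,A^-,A'^+,A'^-$ by $e_0,\dots,e_3$, with indices modulo $4$, and write $x\sim e$ for each of them. We create four bags for $x$. For each $\xi\in\{0,1\}$, bag $j\in\{0,\dots,3\}$ contains a task of \emph{value} $\xi$, with subpath $e_{j+\xi}$ and demand $M^x+\xi\cdot\alpha_{e_{j+\xi},x}>0$. The capacities are
$$u(e)=\beta_e+\sum_{x\sim e}M^x.$$

A set of tasks is \emph{consistent} on $x$ if it takes the task of one common value $\xi_x$ from all four bags of $x$. Each edge $e$ with $x\sim e$ then receives exactly $M^x+\xi_x\alpha_{e,x}$ from these bags. If the set is consistent on all copies on the links of $A$, then the capacity constraints of $A^+$ and $A^-$ together are equivalent to the equation of $A$. In particular, a satisfiable system gives $\opt=n_B$.

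\smallskip\noindent\textbf{Soundness.}
Consider a solution that leaves $t$ bags unused. Let $x$ be an inconsistent copy whose four bags are all used. Then for some $j$ the solution takes value $1$ in bag $j$ and value $0$ in bag $j+1$, and both tasks lie on $e=e_{j+1}$. If all copies $x'>x$ with $x'\sim e$ were consistent, the load of $e$ would exceed $u(e)$ by at least
$$M^x-\sum_{x'<x}M^{x'}-W\ge M^x/2-W>0.$$
So some copy $x'>x$ with $x'\sim e$ is inconsistent.

Call a link \emph{bad} if it has an inconsistent copy, and \emph{damaged} if one of its copies has an unused bag. Take a bad link that is not damaged, and apply the previous paragraph to its largest inconsistent copy. We find that it shares a node with a bad link of larger color. Hence every bad link is within six steps of one of the at most $t$ damaged links, and there are $O(t)$ bad links.

The values $\xi_x$, extended arbitrarily to the inconsistent copies, satisfy the equation of every node without a bad link. They thus violate $O(t)$ node equations. If the system is unsatisfiable, then $t=\Omega(a)$.
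\end{proof}

\section{A Lower Bound for \UFP}\label{sec:ufplb}

This section proves Theorem~\ref{thm:ufplb}. Like \cite{DGK24}, we reduce from \emph{multiple-choice subset sum}. Here we are given $k$ lists $(\omega^t_1,\dots,\omega^t_n)$ of integers and a target $\tau$, and we ask for indices $j_t$ with $\sum_t\omega^t_{j_t}=\tau$.

\begin{lemma}\label{lem:ufpred}
Given such an instance with $k=q^2$, one can compute in polynomial time a \UFP\ instance with $5q$ edges and an integer $W\le75nq^3$, such that $\opt\ge W$ if and only if the given instance has a solution.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:ufplb}]
Suppose there is an algorithm with running time $2^{O(m^C)}(|I|/\eps)^{O(m^{2-\delta})}$, where $C\ge1$ and $\delta<1$. The textbook reduction turns a 3SAT formula of size $s$ into a Subset Sum instance with $O(s)$ numbers of $O(s)$ bits. Let $\eta=1/(2C+2)$ and $q=\lceil s^\eta\rceil$. Split the numbers into $q^2$ blocks of equal size, padding with zeros, and list the $n=2^{O(s/q^2)}$ subset sums of each block.

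Apply Lemma~\ref{lem:ufpred} and run the algorithm with $\eps=1/(2W)$. Weights are integers, so the output has weight at least $W$ exactly when $\opt\ge W$. Since $|I|/\eps=2^{O(s/q^2)}$, this decides the formula in time $2^{O(q^C+sq^{-\delta})}=2^{O(s^{1-\eta\delta})}$, contradicting SH.
\end{proof}

\subsection{A Reduction with $m=O(\sqrt k)$ Edges}

\noindent\textbf{The path.}
The vertices are the integers $-3q,\dots,2q$, and edge $y$ joins $y$ and $y+1$. We index the lists by the pairs $t=(b,c)$ with $1\le b\le q<c\le2q$. For such a pair let $a=-b-c$ and $\lambda_t=b^2+bc+c^2=a^2+ab+b^2$. Then
\begin{equation}\label{eq:cubic}
b^3-a^3=\lambda_t(b-a)\qquad\text{and}\qquad c^3-b^3=\lambda_t(c-b).
\end{equation}
In other words, $(a,a^3)$, $(b,b^3)$ and $(c,c^3)$ lie on a line of slope $\lambda_t\le7q^2$. Define
$$A=|\tau|+\sum_{t,j}|\omega^t_j|,\qquad U=16n^2q^2(7q^2)^q,\qquad M=qU+2A+1,\qquad\mu_t=\sum_{h=0}^{q-1}\lambda_t^hM^{q-h}.$$
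We say that $t$ \emph{covers} edge $y$ if $a\le y<c$. Let $\beta(0)=\tau$, $\beta(q)=-\tau$, and $\beta(y)=A$ for all other edges. The capacities are
$$u(y)=\beta(y)+15n\sum_{t\text{ covers }y}\mu_t.$$

\noindent\textbf{The tasks.}
For each $t=(b,c)$ and each index $j\in\{1,\dots,n\}$ there are three tasks.
\begin{center}
\begin{tabular}{lccc}
type & subpath & size & offset\\\hline
left & from $a$ to $b$ & $6n+j$ & $\omega^t_j$\\
right & from $b$ to $c$ & $6n+j$ & $-\omega^t_j$\\
long & from $a$ to $c$ & $9n-j$ & $0$
\end{tabular}
\end{center}
The demand of a task is $\mu_t$ times its size, plus its offset. Its weight is its size times the length of its subpath. Demands and capacities are positive and have polynomial bit length. The threshold is $W=15n\sum_t(c-a)\le75nq^3$.

\smallskip\noindent\textbf{Intuition.}
The opposite offsets test the sum from both sides, and the weights reward filling every edge. Both devices appear in \cite{DGK24}. What is new is that the $q$ leading base-$M$ digits of the capacities become tight one after another, by \eqref{eq:cubic}. This gives $q$ equations at each vertex, enough to separate the $q$ lists that meet there.

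\subsection{Proof of Lemma~\ref{lem:ufpred}}

Fix a set $S$ of tasks. If $t$ covers $y$, let $\Delta_t(y)$ be the total size of the tasks of list $t$ in $S$ that use $y$, minus $15n$. Otherwise let $\Delta_t(y)=0$. The function $\Delta_t$ has a constant value $\Delta^L_t$ between $a$ and $b$, and a constant value $\Delta^R_t$ between $b$ and $c$. For $0\le h<q$ let
$$G_h(y)=\sum_t\lambda_t^h\Delta_t(y).$$
Since $|\Delta_t(y)|\le16n^2$, we have $|G_h(y)|\le U$. Let $\omega(y)$ be the total offset of the tasks of $S$ that use $y$, so $|\omega(y)|\le A$. Then
\begin{equation}\label{eq:weight}
w(S)-W=\sum_yG_0(y),
\end{equation}
and the capacity constraint of edge $y$ reads
\begin{equation}\label{eq:cap}
\sum_{h=0}^{q-1}M^{q-h}G_h(y)+\omega(y)\le\beta(y).
\end{equation}
Edge $0$ is used by all left tasks and no right task. Edge $q$ is used by all right tasks and no left task.

Suppose first that $\sum_t\omega^t_{j_t}=\tau$, and let $S$ contain the three tasks of index $j_t$ for every $t$. Then all $\Delta_t$ vanish, $\omega(0)=\tau$ and $\omega(q)=-\tau$. So $S$ is a solution of weight $W$.

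For the converse, let $S$ be a solution with $w(S)\ge W$.

\begin{claim}\label{clm:moments}
$G_h(y)=0$ for all edges $y$ and all $0\le h<q$.
\end{claim}

\begin{proof}
We use induction on $h$, so assume that $G_0,\dots,G_{h-1}$ vanish. If $G_h(y)\ge1$ for some $y$, then the left side of \eqref{eq:cap} exceeds the right side by at least $M^{q-h}-qUM^{q-h-1}-2A>0$. Hence $G_h(y)\le0$ for all $y$, and it suffices to show that $\sum_yG_h(y)\ge0$.

For $h=0$ this is \eqref{eq:weight}. For $h\ge1$ let $z(y)=(y+1)^3-y^3$. By \eqref{eq:cubic}, every $t$ satisfies
$$\sum_yz(y)\Delta_t(y)=\Delta^L_t(b^3-a^3)+\Delta^R_t(c^3-b^3)=\lambda_t\sum_y\Delta_t(y).$$
Multiplying by $\lambda_t^{h-1}$ and summing over $t$ gives $\sum_yG_h(y)=\sum_yz(y)G_{h-1}(y)=0$.
\end{proof}

\begin{claim}\label{clm:tight}
$\Delta^L_t=\Delta^R_t=0$ for all $t$.
\end{claim}

\begin{proof}
Set $G_h(2q)=0$, and fix $c\in\{q+1,\dots,2q\}$. Only the lists $(b,c)$ have tasks with an endpoint at $c$. By Claim~\ref{clm:moments},
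$$0=G_h(c-1)-G_h(c)=\sum_{b=1}^q\lambda_{(b,c)}^h\,\Delta^R_{(b,c)}\qquad\text{for }h=0,\dots,q-1.$$
Since $\lambda_{(b,c)}$ is strictly increasing in $b$, this Vandermonde system has only the zero solution. Thus $\Delta^R_t=0$ for all $t$. Now fix $b\in\{1,\dots,q\}$. In the same way,
$$0=G_h(b-1)-G_h(b)=\sum_{c=q+1}^{2q}\lambda_{(b,c)}^h\,\Delta^L_{(b,c)}\qquad\text{for }h=0,\dots,q-1.$$
Since $\lambda_{(b,c)}$ is strictly increasing in $c$, we get $\Delta^L_t=0$ for all $t$.
\end{proof}

Fix $t$. By Claim~\ref{clm:tight}, the sizes of the left and long tasks of list $t$ in $S$ sum to $15n$. Left sizes lie in $(6n,7n]$ and long sizes lie in $[8n,9n)$. So $S$ contains exactly one left and one long task of list $t$, and they have the same index $j_t$. By the same argument $S$ contains exactly one right task of list $t$, again of index $j_t$.

By Claim~\ref{clm:moments}, the constraints \eqref{eq:cap} for $y=0$ and $y=q$ now read $\sum_t\omega^t_{j_t}\le\tau$ and $-\sum_t\omega^t_{j_t}\le-\tau$. The indices $j_t$ therefore solve the given instance. \qed

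\end{document}
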